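\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Sharp decay for the Born-Infeld equation]{Sharp decay and scattering for finite-energy solutions of the one-dimensional Born-Infeld equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Born-Infeld equation, scattering, decay estimates, Virial, weak solutions}

\begin{document}

\begin{abstract}
We consider the Born-Infeld equation in $1+1$ dimensions. Alejo and Mu\~noz proved that solutions which stay small in $H^{s+1}\times H^s$, $s>\frac12$, decay in the region $|x|\lesssim t/\log^2t$. We treat all global weak solutions of finite energy that conserve energy and momentum locally, with no condition on size or regularity. Their energy leaves the region $|x|<t-\omega(t)$ whenever $\omega(t)\to\infty$, and they converge to free waves. A bound of any size in $H^{s+1}\times H^s$, for any $s>0$, gives decay and scattering in $H^1\times L^2$. For classical solutions this bound is the only hypothesis; even hyperbolicity follows from it. Counterexamples show that the region and the range $s>0$ are optimal, and that the conservation laws are needed. The main tool is a Virial functional whose weight depends on the solution.
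\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
We study the long time behavior of real solutions of the Born-Infeld equation \cite{BI}
\be\label{BI}
(1-(\partial_tu)^2)\partial_x^2u+2\partial_xu\,\partial_tu\,\partial^2_{tx}u-(1+(\partial_xu)^2)\partial_t^2u=0 .
\ee
It governs plane waves in nonlinear electrodynamics, and it says that the graph of $u$ has zero mean curvature in Minkowski space. Write $p=\partial_xu$, $q=\partial_tu$ and $\nabla u=(p,q)$. We call $u$ \emph{timelike} if $1+p^2-q^2>0$, which is the condition of hyperbolicity. In that case we set $L=(1+p^2-q^2)^{1/2}$, and \eqref{BI} becomes
\be\label{MS}
\partial_t(q/L)-\partial_x(p/L)=0 .
\ee
Timelike $C^2$ solutions also conserve energy and momentum (see for instance \cite[Section 2]{AM}):
\be\label{EM}
\partial_te+\partial_xm=0,\qquad \partial_tm+\partial_x\sigma=0,
\ee
where
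\[
e=\frac{1+p^2}{L}-1=\frac{p^2+q^2+(L-1)^2}{2L},\qquad m=-\frac{pq}{L},\qquad \sigma=1-\frac{1-q^2}{L}.
\]
The density $e$ is comparable to $|\nabla u|^2$ for small gradients, but not in general.

\medskip

Every wave $\phi(x\pm t)$ solves \eqref{BI}, so decay can only be local. Global solutions with small data were constructed by Lindblad \cite{Lin} and Wong \cite{Wong}; see \cite{KSZ,Bre,AW,WW} for large data. By the Virial method of \cite{KMM}, Alejo and Mu\~noz \cite[Theorem 1.1]{AM} proved that if
\be\label{Stab}
\sup_t\|(u,\partial_tu)(t)\|_{H^{s+1}\times H^s}<\ve,\qquad s>\tfrac12,
\ee
with $\ve$ small, then $\nabla u(t)$ tends to zero in $L^2(|x|<Ct/\log^2t)$. They observed that the whole interior of the cone seemed hard to reach, and that the result was unlikely to hold in $H^1\times L^2$.

\medskip

More is known for localized data. The equation can be integrated in Lagrangian variables, as discovered by Barbashov and Chernikov \cite{BC}; see also \cite{Bre,Peng}. Liu and Zhou \cite{LZ} proved convergence to traveling waves for a class of large classical solutions. Peng and Yang \cite{PY1,PY2} treated bounded entropy solutions. They obtained $L^1$ convergence to explicit traveling waves for integrable perturbations of a constant state, and exact splitting in finite time for data that are constant outside an interval. Zha \cite{Zha} proved that small solutions in weighted spaces are asymptotically free, for quasilinear equations with a null condition. These asymptotic results concern solutions with bounded gradient and separated characteristic speeds. Finite energy implies neither property.

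\subsection{Main results}
Fix $-\infty\le T_0<0$ and let $\Pi=(T_0,\infty)\times\R$. We only discuss $t\to+\infty$, since the equation is reversible. A \emph{finite-energy solution} is a function $u\in W^{1,1}_{loc}(\Pi)$ which is timelike almost everywhere, has $e\in L^\infty_tL^1_x$, and satisfies \eqref{MS} and \eqref{EM} in the sense of distributions. The solutions in \eqref{Stab} belong to this class (Remark \ref{class}).

The energy $E=\int e(t)$ is constant, and $e(t)dx$ has a representative that is weakly continuous in time as a finite measure. This gives a meaning to $e(0)$. Other statements at fixed time, and limits in time, are understood outside a null set of times. By lower semicontinuity, no time has to be excluded when $\nabla u$ is continuous in $t$ with values in $L^1_{loc}$. Throughout,
\[
I(t):=(-t+\omega(t),\,t-\omega(t)),
\]
where $\omega$ is any function with $\omega(t)\to+\infty$, however slowly.

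\begin{thm}\label{TH1}
Let $u$ be a finite-energy solution. For all $R\ge0$ and $t\geq0$,
\be\label{Huy}
\int_{|x|<t-R-E}e(t)\le\int_{|x|>R}e(0).
\ee
In particular $\int_{I(t)}e(t)\to0$ as $t\to+\infty$. Moreover, there is a free wave $u_\infty=F_+(x-t)+F_-(x+t)$, with $F_\pm'\in L^2(\R)$, such that
\be\label{Scat0}
\lim_{t\to+\infty}\Big(\|(u-u_\infty)(t)\|_{(L^2\cap L^\infty)(\R)}+\|\partial_t(u-u_\infty)(t)\|_{H^{-1}(\R)}\Big)=0 .
\ee
\end{thm}

Estimate \eqref{Huy} converts any spatial decay of the initial energy into a rate of decay in time. The next result returns to the norms of \cite{AM}.

\begin{thm}\label{TH2}
Let $u$ be either a finite-energy solution, or any $C^2$ solution of \eqref{BI} on $\Pi$, not assumed to be timelike. Suppose that
\be\label{Bound}
\sup_{t\ge0}\|\nabla u(t)\|_{H^s(\R)}<\infty\quad\hbox{for some } s>0 .
\ee
Then in both cases $u$ is a finite-energy solution, and
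\be\label{Scat1}
\lim_{t\to+\infty}\|(u-u_\infty,\partial_tu-\partial_tu_\infty)(t)\|_{(H^{r+1}\times H^r)(\R)}=0,\qquad 0\le r<s .
\ee
In particular,
\be\label{AS}
\lim_{t\to+\infty}\|(u,\partial_tu)(t)\|_{(\dot H^1\times L^2)(I(t))}=0 .
\ee
If $u(t)$ is also bounded in $L^2$, then \eqref{AS} holds with $H^1$ in place of $\dot H^1$.
\end{thm}

At $s=0$, classical solutions still scatter strongly in the sense of the nonlinear energy. The same argument gives a result with hypotheses on the initial data only.

\begin{thm}\label{TH3}
Let $u$ be a finite-energy solution with $e\in L^\infty_{loc}(\Pi)$; this includes every $C^2$ solution with $\sup_{t\ge0}\|\nabla u(t)\|_{L^2}<\infty$. Then, as $t\to+\infty$,
\be\label{Scat2}
\big\|e(t)-F_+'(\cdot-t)^2-F_-'(\cdot+t)^2\big\|_{L^1}+\|\nabla(u-u_\infty)(t)\|_{L^1+L^2}\to0 .
\ee
If $\nabla u$ is bounded, then \eqref{Scat1} holds with $r=0$, and so does \eqref{AS}. All data $(u_0,u_1)$ with $u_0',u_1\in L^2\cap L^\infty$ and $\|u_1\|_{L^\infty}<1$ generate a global solution of this last kind.
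\end{thm}

The existence statement here is known \cite{Bre,Peng}, and for bounded, uniformly timelike solutions Theorem \ref{TH3} is an $L^2$ counterpart of \cite{PY1,PY2}. Our last theorem shows that the remaining restrictions are necessary.

\begin{thm}\label{TH4}
Let $\ve>0$.
\begin{enumerate}
\item If $\liminf_{t\to\infty}\omega(t)<\infty$, then \eqref{AS} fails for some smooth solution satisfying \eqref{Stab}.
\item There is a smooth finite-energy solution on $\R^{1+1}$, with $|\partial_xu|,|\partial_tu|<1$ at $t=0$, such that
\[
\sup_{t\in\R}\|(u,\partial_tu)(t)\|_{H^1\times L^2}<\ve,\qquad \limsup_{t\to+\infty}\|\partial_xu(t)\|_{L^2(-1,1)}>0 .
\]
\item There is a nonzero Lipschitz distributional solution of \eqref{MS}, with $|\nabla u|<\ve$, which is periodic in time and vanishes for $|x|\ge1$.
\end{enumerate}
\end{thm}

Part (2) confirms the expectation of \cite{AM} about $H^1\times L^2$, and Theorem \ref{TH2} shows that $s=0$ is the exact threshold. Part (2) also shows that $\|u_1\|_{L^\infty}\le1$ is not enough in Theorem \ref{TH3}. By part (3), the laws \eqref{EM} cannot be omitted from the definition of a solution.

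\medskip

Theorem \ref{TH1} does not follow from the Lagrangian formula, which is false for general finite-energy solutions (Remark \ref{bounce}). Instead we split the energy into a right-moving and a left-moving part, and test the first against a weight shifted by the amount of the second that lies ahead. This shift is the time delay of \cite{BC}. In the physics of $T\bar T$ deformations it appears as a state-dependent change of coordinates \cite{CD}. The resulting Virial functional is constant for smooth solutions. The point is that it remains monotone for weak ones, because concentration of energy contributes with a favorable sign. We combine it with an interaction functional of the type introduced by Glimm \cite{Gl} and Bony \cite{Bony}.

\subsection{Organization of this paper}
Section \ref{S2} contains the Virial identities and their consequences. Theorems \ref{TH1}--\ref{TH4} are proved, in this order, in Sections \ref{S3}--\ref{S6}.

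\section{Integration of the dynamics}\label{S2}

In this section $u$ is a finite-energy solution.

\subsection{Energy identities}
Let $h=1+e$, $\alpha=\arctan p$ and $\beta=\arctan(q/L)$. Since $1+q^2/L^2=(1+p^2)/L^2$, we have
\be\label{ang}
L=\frac{\cos\beta}{\cos\alpha},\quad q=\frac{\sin\beta}{\cos\alpha},\quad \frac1h=\cos\alpha\cos\beta,\quad \frac mh=-\sin\alpha\sin\beta,\quad \sigma=1+\frac{m^2-1}{h}.
\ee
In particular all densities and fluxes in \eqref{MS}--\eqref{EM} are $O(h)$, hence locally integrable. The Riemann invariants are $\theta_\pm=\alpha\mp\beta$. The map $(p,q)\mapsto\theta=(\theta_+,\theta_-)$ is a diffeomorphism from the timelike region onto the square $|\theta_+|+|\theta_-|<\pi$. Define
\[
e_\pm=\frac{e\pm m}2,\qquad j=\frac{e-\sigma}2,\qquad a_\pm=h^{1/2}\sin\frac{\theta_\pm}2 .
\]

\begin{lem}\label{alg}
We have $e_\pm=a_\pm^2$, $h=1+e_++e_-$, $j=2e_+e_-/h$, and
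\be\label{epm}
\partial_te_\pm\pm\partial_x(e_\pm-j)=0 .
\ee
Moreover $u=u^++u^-$, where $u^\pm\in W^{1,1}_{loc}(\Pi)$ satisfy
\be\label{zeta}
du^\pm=\zeta_\pm(\theta):=\frac{\sin\theta_\pm}{\cos\theta_++\cos\theta_-}\,(dx\mp\cos\theta_\mp\,dt),
\ee
\be\label{null}
|\partial_xu^\pm-a_\pm|\le\sqrt{e_+e_-},\qquad |(\partial_t\pm\partial_x)u^\pm|^2=j\,(2e_\mp-j)\le4e_+e_- .
\ee
\end{lem}

\begin{proof}
By \eqref{ang},
\be\label{cos}
h\cos\theta_\pm=1\mp m=h-2e_\pm,\qquad 2j=h-2+\frac{1-m^2}{h}=\frac{e^2-m^2}{h}.
\ee
This gives the first three identities, and \eqref{epm} follows by adding and subtracting the laws \eqref{EM}.

By \eqref{MS} there is $w\in W^{1,1}_{loc}$ with $dw=(q/L)dx+(p/L)dt$. Put $u^\pm=\frac12(u\mp w)$. Then
\[
\partial_xu^\pm=\frac{\tan\alpha\mp\tan\beta}2=\frac h2\sin\theta_\pm,\qquad
\partial_tu^\pm=\frac h4(\sin2\beta\mp\sin2\alpha)=\mp\frac h2\sin\theta_\pm\cos\theta_\mp,
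\]
which is \eqref{zeta}. Using \eqref{cos}, we get $\partial_xu^\pm=a_\pm(1+e_\mp)^{1/2}$ and $(\partial_t\pm\partial_x)u^\pm=\pm2e_\mp h^{-1}\partial_xu^\pm$. Since $2e_\mp-j=2e_\mp(1+e_\mp)/h$, we obtain \eqref{null}.
\end{proof}

Note that $0\le j\le2e_\pm$, so the fluxes in \eqref{epm} are in $L^\infty_tL^1_x$. Hence the measures $e_\pm(t)dx$ are Lipschitz in time for the bounded Lipschitz distance. Their masses $E_\pm$ are constant, and $E_++E_-=E$.

\begin{rem}\label{class}
Let $u$ solve \eqref{BI} or \eqref{MS} and satisfy \eqref{Stab}; we may assume $s\le1$. Then the time derivative of $(p,q)$, respectively of $(p,q/L)$, is in $L^\infty_tH^{s-1}$. Composition with smooth functions is continuous on $H^s$, and so is the product $H^s\times H^{s-1}\to H^{s-1}$. Mollifying in $x$, we see that the chain rule holds for smooth functions of these pairs. The classical derivation of \eqref{MS}--\eqref{EM} is therefore valid, and $u$ is a finite-energy solution.
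\end{rem}

\subsection{Virial identities}
The left-moving energy located to the right of $x$ is $P(t,x)=\int_x^\infty e_-(t)$. By \eqref{epm},
\be\label{P}
0\le P\le E_-,\qquad \partial_xP=-e_-,\qquad \partial_tP=j-e_- .
\ee
Denote by $f^\nu$ the convolution of $f$, in $x$ only, with a standard nonnegative mollifier of width $\nu$. By \eqref{epm}, $e_\pm^\nu$ is Lipschitz in time with values in every $W^{k,1}(\R)$. For a smooth bounded function $\varphi$ with bounded derivative, let
\[
\mathcal I_\nu(t)=\int\varphi(x-t-P^\nu)\,e_+^\nu\,dx,\qquad \mathcal J_\nu(t)=\int P^\nu e_+^\nu\,dx .
\]

\begin{lem}[Virial identities]\label{vir}
Let $\Delta_\nu=2e_+^\nu e_-^\nu-h^\nu j^\nu$. Then
\be\label{dI}
\frac{d}{dt}\mathcal I_\nu=\int\varphi'(x-t-P^\nu)\,\Delta_\nu,\qquad \frac d{dt}\mathcal J_\nu=-\int(j^\nu+\Delta_\nu).
\ee
Moreover $\Delta_\nu\ge-|\gamma_\nu|$, where $\gamma_\nu\to0$ in $L^1((0,T)\times\R)$ as $\nu\to0$, for every $T>0$.
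\end{lem}

\begin{proof}
The linear relations \eqref{epm} and \eqref{P} commute with mollification. After an integration by parts, the factor multiplying $\varphi'$ in $\frac d{dt}\mathcal I_\nu$ is
\[
(-1+e_-^\nu-j^\nu)e_+^\nu+(1+e_-^\nu)(e_+^\nu-j^\nu)=\Delta_\nu .
\]
Similarly, the integrand of $\frac d{dt}\mathcal J_\nu$ is $(j^\nu-e_-^\nu)e_+^\nu-e_-^\nu(e_+^\nu-j^\nu)=-j^\nu-\Delta_\nu$. This proves \eqref{dI}.

Next, $4e_+^\nu e_-^\nu=(h^\nu-1)^2-(m^\nu)^2$, so \eqref{cos} gives
\[
2\Delta_\nu=\Big[h^\nu\Big(\frac{m^2}h\Big)^\nu-(m^\nu)^2\Big]-\Big[h^\nu\Big(\frac1h\Big)^\nu-1\Big].
\]
The first bracket is nonnegative by the Cauchy-Schwarz inequality. Call the second one $\gamma_\nu$. It equals $e^\nu(1/h)^\nu-(e/h)^\nu$. For almost every $t$, we have $e^\nu\to e$ and $(e/h)^\nu\to e/h$ in $L^1(\R)$, while $(1/h)^\nu\to1/h$ boundedly and almost everywhere. Thus $\|\gamma_\nu(t)\|_{L^1}\to0$. Since $\|\gamma_\nu(t)\|_{L^1}\le2E$, dominated convergence ends the proof.
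\end{proof}

\subsection{Integration in time}

\begin{lem}\label{integral}
For $R\geq0$ and $t\ge0$,
\be\label{oneside}
\int_{x<t-R-E_-}e_+(t)\le\int_{x<-R}e_+(0),\qquad \int_{x>-t+R+E_+}e_-(t)\le\int_{x>R}e_-(0).
\ee
Moreover,
\be\label{inter}
\int_0^\infty\!\!\int j\,dxdt\le E_+E_-,\qquad \kappa(t):=\int\sqrt{e_+e_-}\,(t)\,dx\longrightarrow0\quad\hbox{as }t\to+\infty .
\ee
\end{lem}

\begin{proof}
Take $\varphi$ nonincreasing. Lemma \ref{vir} gives $\mathcal I_\nu(t)\le\mathcal I_\nu(0)+o(1)$ as $\nu\to0$. Since $0\le P^\nu\le E_-$, we obtain in the limit
\[
\int\varphi(x-t)\,e_+(t)\le\int\varphi(x-E_-)\,e_+(0).
\]
Letting $\varphi$ increase to the indicator function of $(-\infty,-R-E_-)$ gives the first inequality in \eqref{oneside}. The second follows from the symmetry $x\mapsto-x$, which exchanges $e_+$ and $e_-$.

We have $0\le\mathcal J_\nu\le E_+E_-$ and $\int j^\nu dx=\int j\,dx$. Integrating the second identity in \eqref{dI} over $(0,T)$, and letting $\nu\to0$ and then $T\to\infty$, gives the bound on $j$. Finally,
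\[
\kappa(t)\le E^{1/2}\Big(\int_{x<0}e_+(t)\Big)^{1/2}+E^{1/2}\Big(\int_{x>0}e_-(t)\Big)^{1/2},
\]
and both terms tend to zero by \eqref{oneside} with $R=t-E$.
\end{proof}

\begin{rem}
Integrating $e_-=j-\partial_tP$ and its mirror image, we also find
\[
\int_0^\infty\!\!\int_{|x|<R}e\,dxdt\le2RE+\tfrac12E^2 .
\]
This extends the averaged decay estimate of \cite{AM} to all finite-energy solutions.
\end{rem}

\section{Proof of Theorem \ref{TH1}}\label{S3}

Adding the two inequalities in \eqref{oneside} gives \eqref{Huy}. The choice $R=\omega(t)-E$ gives the decay on $I(t)$.

We turn to \eqref{Scat0}. Let $V(t,y)=u^+(t,y+t)$. Both $u^+$ and $P$ are in $W^{1,1}_{loc}$, so they are locally absolutely continuous along almost every line $x=y+t$. By \eqref{P} we have $(\partial_t+\partial_x)P=-(2e_--j)$. Hence, for almost every $y$,
\[
\int_0^\infty(2e_--j)(t,y+t)\,dt\le E_- .
\]
By \eqref{null} and the Cauchy-Schwarz inequality,
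\[
\Big(\int_t^\infty|\partial_tV(\tau,y)|\,d\tau\Big)^2\le E_-\int_t^\infty j(\tau,y+\tau)\,d\tau .
\]
The right side is integrable in $y$ by \eqref{inter}. So $V(t,y)$ has a limit $F_+(y)$ for almost every $y$, and $\rho(t,x):=u^+(t,x)-F_+(x-t)$ satisfies
\[
\|\rho(t)\|_{L^2}^2\le E_-\int_t^\infty\!\!\int j\longrightarrow0 .
\]

By \eqref{null}, $|\partial_xu^+|\le\sqrt{e_+}+\sqrt{e_+e_-}$. Thus every test function $\phi$ satisfies
\[
\Big|\int V(t)\phi'\Big|\le E_+^{1/2}\|\phi\|_{L^2}+\kappa(t)\|\phi\|_{L^\infty}.
\]
Letting $t\to\infty$, we get $\|F_+'\|_{L^2}^2\le E_+$. It follows that the oscillation of $\rho(t)$ on an interval of length $\ell$ is at most $2(E\ell)^{1/2}+\kappa(t)$. Therefore
\[
\|\rho(t)\|_{L^\infty}\le\ell^{-1/2}\|\rho(t)\|_{L^2}+2(E\ell)^{1/2}+\kappa(t).
\]
Sending $t\to\infty$ and then $\ell\to0$ shows that $\|\rho(t)\|_{L^\infty}\to0$.

Finally, $\partial_t\rho=-\partial_x\rho+(\partial_t+\partial_x)u^+$, and the last term has $L^1$ norm at most $2\kappa(t)$. Since $L^1(\R)\subset H^{-1}(\R)$, we get $\|\partial_t\rho(t)\|_{H^{-1}}\to0$. The same argument applies to $u^-$ and produces $F_-$. This proves \eqref{Scat0}. \qed

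\section{Proof of Theorem \ref{TH2}}\label{S4}

\subsection{Lagrangian coordinates}
We first recall the classical integration of \eqref{BI} \cite{BC,Bre,Peng}, in the form that we need. Let $\mu=h\,dx-m\,dt$ and $g_\pm=e_\pm/h=\sin^2(\theta_\pm/2)$. From \eqref{cos} we obtain the algebraic identities
\be\label{forms}
\begin{gathered}
\zeta_\pm=\tfrac12\sin\theta_\pm\,(\mu\mp dt),\qquad e_\pm\,dx\mp(e_\pm-j)\,dt=g_\pm(\mu\mp dt),\\
dx=\mu-g_+(\mu-dt)-g_-(\mu+dt).
\end{gathered}
\ee
Equations \eqref{MS} and \eqref{EM}, together with $\partial_tp=\partial_xq$, say exactly that the four forms in the first line are closed. Given functions $\Theta_\pm$ of one variable, put $G_\pm=\sin^2(\Theta_\pm/2)$ and consider the formulas
\be\label{rep}
\begin{gathered}
X(t,z)=z-\int_0^{z-t}G_+-\int_0^{z+t}G_-,\qquad \theta_\pm(t,X(t,z))=\Theta_\pm(z\mp t),\\
u^\pm(t,X(t,z))=c_\pm+\frac12\int_0^{z\mp t}\sin\Theta_\pm .
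\end{gathered}
\ee

\begin{lem}\label{Lag}
{\rm(a)} Every finite-energy solution with $e\in L^\infty_{loc}(\Pi)$ has the form \eqref{rep}. The map $(t,z)\mapsto(t,X)$ is a locally bi-Lipschitz homeomorphism of $\Pi$, with $\partial_zX=1/h$, and $\int G_\pm=E_\pm$.

{\rm(b)} Conversely, let $\Theta_\pm\in L^2(\R)$, and let $\mathcal T$ be an open interval. Assume that $|\Theta_+(z-t)|+|\Theta_-(z+t)|$ has essential supremum less than $\pi$ on each compact subset of $\mathcal T\times\R$. Then \eqref{rep} defines a finite-energy solution $u=u^++u^-$ on $\mathcal T\times\R$, with $e\in L^\infty_{loc}$. It is smooth if $\Theta_\pm$ are smooth.
\end{lem}

\begin{proof}
(a) The form $\mu$ is closed and locally bounded. Hence $\mu=dZ$, with $Z$ locally Lipschitz and $Z(0,0)=0$. Since $\partial_xZ=h\ge1$, the map $(t,x)\mapsto(t,Z)$ is a locally bi-Lipschitz homeomorphism. Let $(t,X)$ be its inverse.

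Each of the four closed forms is the differential of a locally Lipschitz function. In the variables $(t,z)$ this differential is a multiple of $d(z\mp t)$, so the function and the multiplier depend only on $z\mp t$. As $\sin\theta_\pm$ and $g_\pm$ determine $\theta_\pm$, we get $\theta_\pm=\Theta_\pm(z\mp t)$. Integrating \eqref{forms} gives the other assertions.

(b) The derivative $\partial_zX=\frac12(\cos\Theta_+(z-t)+\cos\Theta_-(z+t))$ is locally bounded below by a positive constant, and $X-z$ is bounded. So $(t,X)$ is a locally bi-Lipschitz homeomorphism. Define $\theta_\pm$ by \eqref{rep}, and $h,m$ by \eqref{ang}. Then $dX=h^{-1}(dz+m\,dt)$, that is, $\mu=dz$. Hence the four forms are closed, and $du^\pm=\zeta_\pm(\theta)$. Adding these two equations shows that $\theta_\pm$ are the Riemann invariants of $\nabla u$. The energy is $\int(G_++G_-)<\infty$.
\end{proof}

\begin{rem}\label{bounce}
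Part (a) fails for general finite-energy solutions. Take $\Theta_\pm(z)=\mp\frac\pi2-z$ on $[-1,1]$, $\Theta_\pm=0$ elsewhere, and $c_\pm=0$. Part (b) gives a solution for $t>0$. As $t\downarrow0$, we have $u\to0$ uniformly, $e\rightharpoonup2\delta_0$, and $m\rightharpoonup(\int_{-1}^1\sin z\,dz)\delta_0=0$. Hence the extension of $u$ that is odd in $t$ is a finite-energy solution on $\R^{1+1}$. For $t<0$ it has $\Theta_\pm(z)=\mp\frac\pi2+z$ on $[-1,1]$. So the Riemann invariants are not transported across $t=0$.
\end{rem}

\subsection{Classical solutions}

\begin{prop}\label{classical}
Let $u\in C^2(\Pi)$ solve \eqref{BI}, with $\|\nabla u(t)\|_{L^2}^2\le M$ for $t\ge0$. Then $u$ is timelike everywhere, and it is a finite-energy solution with $E\le M$.
\end{prop}

\begin{proof}
Let $N=1+p^2-q^2$ and $v=-pq/(1+p^2)$. Eliminating $\partial_tq$ by means of \eqref{BI}, we find
\[
(\partial_t+v\partial_x)N=\frac{2(p\,\partial_xq-q\,\partial_xp)}{1+p^2}\,N .
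\]
So the sign of $N$ is constant along the integral curves of the $C^1$ field $\partial_t+v\partial_x$. The curves on which $N\ge0$ have $|v|<1$, and therefore exist for all $t>T_0$.

The set $\{N(0,\cdot)>0\}$ is not empty, because $q(0)\in L^2$. Let $J$ be one of its components, and $\Omega$ the union of the curves starting from $J$. The set $\Omega$ is open and simply connected. On it $u$ is timelike, and $\mu=h(dx-v\,dt)=dZ$, with $Z$ constant along the curves. Thus $(t,Z)$ is a diffeomorphism from $\Omega$ onto $(T_0,\infty)\times\Sigma$, for some open interval $\Sigma$. Let $(t,X)$ be its inverse. As in Lemma \ref{Lag}, we have $\theta_\pm=\Theta_\pm(z\mp t)$, now with continuous $\Theta_\pm$. For $t\ge0$,
\be\label{W}
|\Theta_+(z-t)|+|\Theta_-(z+t)|<\pi\quad(z\in\Sigma),\qquad \int_\Sigma W(\Theta_+(z-t),\Theta_-(z+t))\,dz\le M .
\ee
Here $W=(p^2+q^2)/h$, that is,
\be\label{Wdef}
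W(\theta_+,\theta_-)=(\sin^2\alpha+\sin^2\beta)\frac{\cos\beta}{\cos\alpha},\qquad W(\vartheta,0)=W(0,\vartheta)=2\sin^2\frac\vartheta2 .
\ee
This function is continuous on the open square and positive away from the origin.

The angles $\alpha=\arctan p$ and $\beta=\arcsin(q\cos\alpha)$ are continuous on $\{N\ge0\}$. On the curve starting from a finite endpoint of $J$ we have $N=0$, so
\be\label{edge}
|\alpha|<|\beta|=\tfrac\pi2,\qquad |\theta_+|+|\theta_-|=\pi .
\ee

\medskip
\noindent\emph{Step 1: an endpoint of $J$ is finite if and only if the corresponding endpoint of $\Sigma$ is finite.} One implication follows from $h\ge1$. For the other, suppose that a finite endpoint $x_*$ of $J$ corresponds to an infinite endpoint of $\Sigma$. As $z$ tends to the latter, $\Theta_\pm(z)\to\theta_\pm(0,x_*)$. By \eqref{forms} and \eqref{edge},
\[
\frac d{dt}u(t,X(t,z))=\frac{\sin\Theta_-(z+t)-\sin\Theta_+(z-t)}2\longrightarrow c:=(\cos\alpha\sin\beta)(0,x_*)\ne0,
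\]
locally uniformly in $t$. On the other hand, $|u(t,x)-u(0,x')|\le3\sqrt{Mt}$ whenever $|x-x'|\le t$. To see this, compare both values with the averages of $u(t)$ and $u(0)$ over an interval of length $t$ containing $x$ and $x'$. We get $|c|t\le3\sqrt{Mt}$ for all $t>0$, a contradiction.

\medskip
\noindent\emph{Step 2: $\Sigma=\R$.} Otherwise, after a reflection and a translation of $z$, we may assume $\sup\Sigma=0$. Letting $z\uparrow0$ and using \eqref{edge}, we get
\[
|\Theta_+(-t)|+|\Theta_-(t)|=\pi,\qquad t>0 .
\]
If $0<t_1<t_2$ are close, then \eqref{W} at $(t,z)=\frac12(t_1+t_2,t_1-t_2)$ gives $|\Theta_+(-t_2)|+|\Theta_-(t_1)|<\pi$. Hence $|\Theta_-(t)|$ is strictly increasing and $|\Theta_+(-t)|$ is strictly decreasing for $t>0$. If $\inf\Sigma$ were finite, the same argument at that endpoint would show that $|\Theta_-|$ is strictly decreasing near $+\infty$. So $\Sigma=(-\infty,0)$, and $\inf J=-\infty$ by Step 1.

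Since $\nabla u(0)\in L^2$, the function $\Theta_+$ tends to zero along a sequence going to $-\infty$. By monotonicity, $\Theta_+(-\infty)=0$. Now \eqref{W} and Fatou's lemma give
\[
M\ge\liminf_{t\to\infty}\int_0^tW(\Theta_+(\xi-2t),\Theta_-(\xi))\,d\xi\ge2\int_0^\infty\sin^2\frac{\Theta_-}2 .
\]
The last integrand is strictly increasing, so this is impossible.

\medskip
\noindent\emph{Step 3: the energy is finite.} We now know that $J=\Sigma=\R$, so $\Omega=\Pi$, and $\int e(t)\,dx=\int(G_++G_-)$ for every $t$. By symmetry it is enough to prove $2\int G_+\le M$. Averaging \eqref{W} in time gives
\be\label{avg}
\int_\R\frac1T\int_0^TW(\Theta_+(\eta),\Theta_-(\eta+2t))\,dt\,d\eta\le M .
\ee
We may assume that $2\delta:=|\Theta_+(\eta_0)|>0$ for some $\eta_0$. Then $|\Theta_-|\le\pi-2\delta$ on $[\eta_0,\infty)$. The set $A=\{|\Theta_+|\le\delta\}$ has infinite measure, because $\nabla u(0)\in L^2$ and $h\geq1$.

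For $b>0$ let $B=\{\xi\ge\eta_0:|\Theta_-(\xi)|\ge b\}$. By compactness, $W(\Theta_+(\eta),\Theta_-(\xi))\ge c_b>0$ on $A\times B$. Restricting \eqref{avg} to a bounded subset $A'$ of $A$, we obtain
\[
c_b\,|A'|\,\limsup_{T\to\infty}\frac{|B\cap[0,2T]|}{2T}\le M .
\]
Since $|A'|$ is arbitrarily large, $B$ has density zero, for every $b>0$. Hence, for each $\eta$, the lower limit as $T\to\infty$ of the inner average in \eqref{avg} is at least $W(\Theta_+(\eta),0)=2G_+(\eta)$. Fatou's lemma ends the proof.
\end{proof}

\subsection{End of the proof}
By Proposition \ref{classical}, $u$ is a finite-energy solution in both cases, so Theorem \ref{TH1} applies. By \eqref{Scat0}, $\partial_xu(t,\cdot\pm t)\to F_\pm'$ in distributions. Then \eqref{Bound} gives $F'_\pm\in H^s$. So $\nabla(u-u_\infty)(t)$ is bounded in $H^s$ and tends to zero in $H^{-1}$. By interpolation it tends to zero in $H^r$ for $r<s$. Together with the $L^2$ convergence in \eqref{Scat0}, this is \eqref{Scat1}. Now \eqref{AS} follows from
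\[
\|\nabla u_\infty(t)\|^2_{L^2(I(t))}=2\int_{I(t)}\big(F_+'(x-t)^2+F_-'(x+t)^2\big)dx\le2\int_{-\infty}^{-\omega(t)}F_+'^2+2\int_{\omega(t)}^\infty F_-'^2 .
\]

Suppose finally that $u(t)$ is bounded in $L^2$. Any weak $H^1$ limit point of $u(t,\cdot\pm t)$ is a primitive of $F'_\pm$. Thus $F_\pm-d_\pm\in L^2$ for some constants $d_\pm$, and $d_++d_-=0$ because $u_\infty(t)\in L^2$. We may therefore take $F_\pm\in L^2$, and then $\|u_\infty(t)\|_{L^2(I(t))}\to0$ as above. \qed

\section{Proof of Theorem \ref{TH3}}\label{S5}

The assertion about $C^2$ solutions is Proposition \ref{classical}. We use Lemma \ref{Lag}(a). For $t\ge0$ let
\[
Y_t(\eta)=X(t,\eta+t)-t=\eta-\int_0^\eta G_+-\int_0^{\eta+2t}G_-,
\]
and define $Y_\infty$ by the last expression with $t=\infty$. We have $Y_\infty'=\cos^2(\Theta_+/2)\ge Y_0'$ and $|Y_t(\eta)-\eta|\le E$. So all these maps are locally bi-Lipschitz homeomorphisms of $\R$, and
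\[
S_t\phi:=(Y_t')^{1/2}\,\phi\circ Y_t,\qquad 0\le t\le\infty,
\]
defines isometries of $L^2(\R)$. Since $G_-\in L^1$, we have $Y_t\to Y_\infty$ locally uniformly and $Y'_t\to Y'_\infty$ in $L^1_{loc}$. Hence $S_t\phi\to S_\infty\phi$ in $L^2$, first for $\phi\in C_c(\R)$, and then for all $\phi\in L^2$ by density.

In Section \ref{S3} we saw that $u^+(t,\cdot+t)\to F_+$ uniformly. Thus \eqref{rep} gives $F_+(Y_\infty(\eta))=c_++\frac12\int_0^\eta\sin\Theta_+$. Differentiating, we get $S_\infty F_+'=\sin(\Theta_+/2)$. Since $Y_t'=1/h$, we also have $S_t[a_+(t,\cdot+t)]=\sin(\Theta_+/2)$. Therefore
\[
\|a_+(t)-F_+'(\cdot-t)\|_{L^2}=\|S_\infty F_+'-S_tF_+'\|_{L^2}\longrightarrow0,
\]
and likewise $\|a_-(t)-F_-'(\cdot+t)\|_{L^2}\to0$. As $e=a_+^2+a_-^2$, the first term in \eqref{Scat2} tends to zero. By \eqref{null},
\[
f:=|\nabla(u-u_\infty)|\le f_1+f_2,\qquad f_1=C\sqrt{e_+e_-},\quad f_2=C\sum_\pm|a_\pm-F'_\pm(\cdot\mp t)| .
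\]
Here $\|f_1(t)\|_{L^1}+\|f_2(t)\|_{L^2}\to0$, which completes the proof of \eqref{Scat2}.

Since $\min(f,1)^2\le2f_1+2f_2^2$, both $\int_{f\le1}f^2dx$ and the measure of $\{f(t)>1\}$ tend to zero. If $\nabla u$ is bounded, then $f\le C+|\nabla u_\infty|$, so the functions $f(t)^2$ are equi-integrable. Hence $\|f(t)\|_{L^2}\to0$. This gives \eqref{Scat1} with $r=0$, and \eqref{AS} follows as before.

It remains to consider the initial data. By \eqref{ang}, $|q|<1$ if and only if $\max|\theta_\pm|=|\alpha|+|\beta|<\frac\pi2$. The values of $(u_0',u_1)$ lie in a compact subset of $\{|q|<1\}$. So $\theta_\pm(0,\cdot)\in L^2$, and $|\theta_\pm(0,\cdot)|\le\frac\pi2-\delta$ for some $\delta>0$. Define $\Theta_\pm$ by $\Theta_\pm(\int_0^xh(0,x')dx')=\theta_\pm(0,x)$, and take $c_++c_-=u_0(0)$. Lemma \ref{Lag}(b) gives a solution on $\R^{1+1}$ with these data. It satisfies $|\theta_\pm|\le\frac\pi2-\delta$, so $e$ and $\nabla u$ are bounded. \qed

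\section{Proof of Theorem \ref{TH4}}\label{S6}

\subsection{The region}
Suppose that $\omega(t_k)\le a$ along a sequence $t_k\to\infty$. Take $u=\phi(x-t)$, with $\phi\in C_c^\infty(-\infty,-a)$ small and nonzero. For large $k$ the support of $u(t_k)$ lies in $I(t_k)$. This proves (1).

\subsection{The case $s=0$}
Let $\chi_0\in C_c^\infty(-1,1)$ be even, with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-\frac12,\frac12]$. Put
\[
\chi(z)=\chi_0(4z)-\chi_0(8z-4)-\chi_0(8z+4).
\]
The three terms have disjoint supports, so $\int\sin(c\chi)=0$ for every $c$. With $t_n=2^n$ and $\ell_n=4^{-n}$, define
\[
\Theta_-(\xi)=\sum_{n\ge1}\Big(\frac\pi2-\ell_n\Big)\chi\Big(\frac{\xi-t_n}{\ell_n}\Big),\qquad \Theta_+(\eta)=\Theta_-(-\eta),\qquad c_\pm=0 .
\]
Lemma \ref{Lag}(b) gives a smooth finite-energy solution on $\R^{1+1}$. The supports of $\Theta_+$ and $\Theta_-$ are disjoint. So at $t=0$ we have $|\alpha|=|\beta|<\frac\pi4$, and $|p|=|q|<1$. The primitives $\int_0^\xi\sin\Theta_\pm$ are bounded and vanish outside a set of finite measure. Since $\partial_zX\le1$, the norm $\|u(t)\|_{L^2}$ is bounded.

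Next, $\|\nabla u(t)\|_{L^2}^2=\int W\,dz$, with $W$ as in \eqref{Wdef}. Where one of the two invariants vanishes, $W=2(g_++g_-)$. The $n$-th term of $\Theta_-(z+t)$ and the $k$-th term of $\Theta_+(z-t)$ overlap only if $|2t-2^n-2^k|<\frac12$. At a given time this happens for at most two pairs $(n,k)$. Each overlap has length at most $\ell_n+\ell_k$. On it, $|\alpha|\le\frac\pi2-\frac12(\ell_n+\ell_k)$, so that $W\le2/\cos\alpha\le2\pi/(\ell_n+\ell_k)$. Hence
\[
\sup_t\|\nabla u(t)\|_{L^2}^2\le2E+4\pi .
\]

By symmetry $X(t,0)=0$, so $|X(t,z)|\le|z|$. At $t=t_n$ and for $|z|\le\ell_n/8$, we have $\alpha=\frac\pi2-\ell_n$ and $\beta=0$. Therefore
\[
\int_{|x|<\ell_n}(\partial_xu)^2(t_n,x)\,dx\ge\frac{\ell_n}4\,\frac{\cos^2\ell_n}{\sin\ell_n}\longrightarrow\frac14 .
\]
For small $\lambda>0$, the solution $\lambda u(t/\lambda,x/\lambda)$ has all the properties in (2).

\subsection{The conservation laws}
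We use the convex integration theorem of M\"uller and \v Sver\'ak \cite[Theorem 3.2]{MS}, which extends a result of Gromov. It reads as follows. Let $K$ be a compact set of matrices. Let $U_n$ be open sets such that $U_n$ lies in the rank-one convex hull of $U_{n+1}$, and $\sup_{U_n}\operatorname{dist}(\cdot,K)\to0$. Let $Q'$ be a bounded open set, $\mathbf v$ a $C^1$ map on $Q'$ with $d\mathbf v\in U_1$, and $\epsilon_0$ a positive continuous function on $Q'$. Then there is a Lipschitz map $\mathbf u$ on $Q'$ with $|\mathbf u-\mathbf v|<\epsilon_0$ and $d\mathbf u\in K$ almost everywhere.

We identify pairs of covectors with $2\times2$ matrices. For small $\delta>0$, and $\zeta_\pm$ as in \eqref{zeta}, let
\[
\begin{aligned}
K&=\{(k_+\zeta_+(\theta),k_-\zeta_-(\theta)):\ \theta\in[\delta,2\delta]^2,\ |k_\pm|=1\},\\
U_n&=\{(k_+\zeta_+(\theta),k_-\zeta_-(\theta)):\ \theta\in(\delta,2\delta)^2,\ 1-\tfrac1n<|k_\pm|<1\}.
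\end{aligned}
\]
The directions of the two rows determine $\theta$ continuously, and their sizes then determine $k_\pm$. So $U_n$ is open. Each $k_\pm\in(-1,1)$ is a convex combination of $k'$ and $-k'$, with $k'<1$ as close to $1$ as we wish, and changing one row is a rank-one change. Thus $U_n$ lies in the rank-one convex hull of $U_{n+1}$. The condition on the distance to $K$ is clear.

Choose $c$ and $b>0$ with $c\pm b\in(\cos2\delta,\cos\delta)$, and consider the pyramids
\[
\phi^\pm(t,x)=\tfrac14\sin\delta\,\max\big(1-|x\mp ct|-b|t|,\,0\big).
\]
On each face, $d\phi^\pm$ equals, up to sign, $\frac14\sin\delta\,(dx\mp c'dt)$ with $c'\in\{c-b,c+b\}$. Let $Q=\{0<t<1,\ |x|<1\}$. By Vitali's theorem, $Q$ is covered up to a null set by disjoint homothetic copies of $\operatorname{supp}\phi^\pm$ contained in $Q$. Let $v^\pm$ be the correspondingly rescaled pyramid, with the same slopes, on each copy, and zero elsewhere. Then $\mathbf v=(v^+,v^-)$ is Lipschitz and vanishes outside $Q$. On an open set $Q'\subset Q$ of full measure, it is locally affine and $d\mathbf v\in U_1$.

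Apply the theorem with $\epsilon_0=\operatorname{dist}(\cdot,\partial Q')$, and set $\mathbf u=\mathbf v$ outside $Q'$. The map $\mathbf u=(u^+,u^-)$ is Lipschitz and vanishes outside $Q$. Extend it periodically in time from the strip $0\le t\le1$. Changing the sign of $\theta_\pm$ changes the sign of $\zeta_\pm$ and preserves $\zeta_\mp$. Hence $du^\pm=\zeta_\pm(\theta)$ almost everywhere, where $\delta\le|\theta_\pm|\le2\delta$ for $|x|<1$, and $\theta=0$ for $|x|>1$.

By the computation in Lemma \ref{alg}, $u=u^++u^-$ is timelike with Riemann invariants $\theta_\pm$, and $d(u^--u^+)=(q/L)dx+(p/L)dt$. So $u$ solves \eqref{MS}. Finally, $|\nabla u|$ is comparable to $\delta$ almost everywhere in $|x|<1$. This proves (3). \qed

\begin{rem}[Final remarks]
Two questions about the strength of the convergence to $u_\infty$ are not settled here. We do not know whether \eqref{Scat2} holds for every finite-energy solution whose energy density is not locally bounded. We have also not treated the endpoint $r=s>0$ in \eqref{Scat1}.
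\end{rem}

\end{document}
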